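\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\begin{document}

\begin{center}
{\bf OPEN QUANTUM DYNAMICS AS A CLASSICAL MARKOV PROCESS\\
IN SYMPLECTIC TOMOGRAPHY: A CLASSIFICATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The evolution equation of symplectic tomography resembles a Fokker-Planck equation, and its propagator is usually read as a conditional probability. We determine when this reading is correct. For one mode, with a Hamiltonian and finitely many Lindblad operators that need only respect the Schwartz space, a nonnegative propagator exists if and only if the Hamiltonian can be chosen quadratic and each Lindblad operator linear, Hermitian quadratic, or proportional to a Gaussian unitary. The conditional probability is then given explicitly. Furthermore, no environment with a nonnegative propagator, whatever its strength and its number of Lindblad operators, can make an anharmonic Hamiltonian or two-photon loss classical in this sense. Examples include a system whose Wigner function follows a Markov process while its tomogram does not.
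\end{abstract}

PACS Number(s): 03.65.Wj, 03.65.Yz, 02.50.Ga

\section{Introduction}

``Can a quantum system be probabilistically simulated by a classical (probabilistic, I'd assume) universal computer?'' The obstacle that Feynman met on asking this \cite{Feynman} was the appearance of negative numbers in place of probabilities. They can enter the description of the state, and they can enter the rule that carries the state forward in time. In Moyal's phase space formulation \cite{Moyal} they enter both.

Tomography removes them from the state. Vogel and Risken \cite{VR} showed that the distributions of the rotated quadratures determine the Wigner function, and Mancini, Man'ko and Tombesi \cite{MMT95} extended this to all linear quadratures. In Refs.~\cite{MMT96,MMT97} the same authors obtained a Fokker-Planck-like equation for this marginal distribution, or tomogram. In Ref.~\cite{MMT97} they also treated linear damping and interpreted the propagator as a positive conditional probability, which they computed for the driven oscillator.

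Later work produced the propagators of general quadratic Hamiltonians \cite{MRV,KM}, the tomographic form of the Lindblad equation \cite{MSS}, and the kernel of a general quantum process \cite{Prz}. The sign of the propagator was examined in Ref.~\cite{CMMV} for finite-level systems, where it need not be stochastic. In Ref.~\cite{AMM} Amosov, Mancini and Man'ko asked which quantum channels act on tomograms as classical stochastic maps, and found nonnegative kernels for covariant and contravariant one-mode Gaussian channels. For the Wigner function, classical stochastic solutions are known for linear Lindblad operators \cite{BOA} and for quasi-free semigroups \cite{BW}. Semigroups of random unitaries were studied in Ref.~\cite{AKMV}. For a bosonic mode these works give formulas and sufficient conditions. We know of no converse for open systems. The formulas do not supply one, since the tomogram is overcomplete and a negative kernel might be equivalent to a nonnegative one.

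Our purpose is to prove such a converse. Theorem 1 lists all master equations with finitely many Lindblad operators that have a nonnegative propagator. The operators are not assumed to be polynomial or local. Theorem 2 shows that anharmonicity and nonlinear damping cannot be hidden by adding a classical environment of any kind. We use two classical ideas: the minimum principle for Markov generators \cite{Courrege}, and Niederer's determination of the point symmetries of the free Schr\"odinger equation \cite{Niederer}. The sufficiency part of Theorem 1 combines the known constructions of Refs.~\cite{BOA,BW,AKMV}. The necessity part and Theorem 2 are the new results.

\section{Marginal distribution as a function on lines}\label{s2}

We take one mode, set $\hbar=1$, and write $\zeta=(q,p)$ and $\xi=(\mu,\nu)\neq0$. Let $\cS$ be the Schwartz space of wave functions. Let $\fS$ be the space of operators $\sigma$ whose Wigner function $W_\sigma$, normalized by $\int W_\sigma=\Tr\,\sigma$, is a Schwartz function. Equivalently, their matrix elements in the number basis decrease faster than any power \cite{KKW}. A vector or operator with finitely many nonzero components in that basis will be called {\it finite}. These are dense in $\cS$ and in $\fS$.

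An operator is {\it regular} if it and its adjoint map $\cS$ into $\cS$. It is then continuous on $\cS$, and multiplication by it on either side preserves $\fS$. Polynomials in $\hat q,\hat p$ are regular, and so are smooth potentials with polynomially bounded derivatives.

The tomogram
\begin{equation}\label{w}
w_\sigma(x,\xi)=\Tr\,\sigma\,\delta(x-\xi\cdot\hat\zeta)=\int\delta(x-\xi\cdot\zeta)\,W_\sigma(\zeta)\,d^2\zeta
\end{equation}
determines $\sigma\in\fS$. By homogeneity it suffices to take $\xi=(\cos\theta,\sin\theta)$. The pair $z=(x,\theta)$, identified with $(-x,\theta+\pi)$, labels a line of the phase plane. We call $E$ the manifold of lines. With $\hat n$ the number operator, put $\psi(z)=(e^{-i\theta\hat n}\psi)(x)$. This is a smooth function on $E$, rapidly decreasing in $x$ uniformly in $\theta$, and
\begin{equation}\label{psi}
w_{\kb{\phi}{\psi}}(z)=\phi(z)\overline{\psi(z)},\qquad
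\partial_\theta\psi=\tfrac i2(\partial_x^2-x^2+1)\psi .
\end{equation}
For $\sin\theta\ne0$ the line can be written $p=y+cq$. Up to a smooth nonvanishing factor, $\psi(z)$ then equals
\begin{equation}\label{chart}
\psi[y,c]=\int e^{-i(yq+cq^2/2)}\psi(q)\,dq,\qquad
\partial_c\psi[y,c]=\tfrac i2\,\partial_y^2\psi[y,c].
\end{equation}
A rotation brings any finite set of lines into this chart. We shall need three facts.

{\bf (F1)} {\it For distinct lines $z_1,\dots,z_m$ the functionals $\psi\mapsto\partial_x^k\psi(z_j)$, $k\ge0$, are linearly independent. No nonzero combination of the $\psi(z_j)$ is the scalar product with a vector of $\cS$.}

In the chart (\ref{chart}) these functionals are polynomials of degree $k$ times distinct exponentials $e_j(q)$. Such functions are independent, as one sees by dividing by one exponential and differentiating repeatedly. Moreover, the mean of $|\sum b_je_j|^2$ over $[0,R]$ tends to $\sum|b_j|^2$ as $R\to\infty$. By (F1) and (\ref{psi}), the values and gradients of a finite vector at finitely many lines can be prescribed at will.

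{\bf (F2)} {\it The tomogram of a finite Hermitian operator can have any real values and any real first and second derivatives at finitely many given lines.}

In the same chart $w_\sigma$ is proportional to $\int W_\sigma(q,y+cq)\,dq$. Applying $\partial_y^a\partial_c^b$ gives the integral of $q^b\partial_p^{a+b}W_\sigma$ along the line. For distinct lines and distinct $(a,b)$ these are independent distributions, and they remain independent on a dense subspace.

{\bf (F3)} Let $U$ be a Gaussian unitary, so that $U^\dagger\hat\zeta U=S\hat\zeta+d$ with $\det S=1$. It permutes the quadrature eigenstates up to factors. Hence
\begin{equation}\label{gauss}
(U\psi)(z)=a_U(z)\,\psi(g_Uz),
\end{equation}
where $a_U\neq0$ is smooth and $g_Uz$ is the preimage of the line $z$ under $\zeta\mapsto S\zeta+d$. An affine map is fixed by its action on an open set of lines. So if $U$ and $U'$ are not proportional, $g_Uz\ne g_{U'}z$ on a dense open set. Infinitesimally, for a Hermitian polynomial $Q$ of degree at most two,
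\begin{equation}\label{vq}
-i(Q\psi)(z)=v_Q\psi(z)+\beta_Q(z)\psi(z),
\end{equation}
where $v_Q$ is a {\it real} vector field on $E$. Thus $\cC_Q=-i[Q,\cdot\,]$ acts on tomograms as a first order differential operator.

\section{Quantum evolution as a Markov process}\label{s3}

By an {\it evolution} we mean a strongly continuous semigroup $\Phi_t$ of completely positive trace preserving maps, whose generator is defined on $\fS$ and maps it into itself. The restriction of the generator to $\fS$ is denoted by $\cL$.

Following the Chapman-Kolmogorov equation of Ref.~\cite{MMT97}, we call the evolution {\it classical} if for each $t$, $\xi$ and interval $I$ there is a positive measure $\Pi_t$ such that
\begin{equation}\label{CK}
\Tr\big[\Phi_t(\rho)\,1_I(\xi\cdot\hat\zeta)\big]=\int w_\rho(x',\xi')\,\Pi_t(I,\xi\,|\,dx'd\xi')
\end{equation}
for all states $\rho\in\fS$. No particular formula for the kernel is presupposed.

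In this section we consider
\begin{equation}\label{L}
\cL=\cC_H+\sum_{k=1}^N\cD[L_k],\qquad
\cD[L]\sigma=L\sigma L^\dagger-\tfrac12\{L^\dagger L,\sigma\},
\end{equation}
where $H=H^\dagger$ and the $L_k$ are arbitrary regular operators.

\medskip
\noindent{\bf Theorem 1.} {\it For the generator (\ref{L}) the following are equivalent.
\begin{itemize}
\item[(i)] It generates a classical evolution.
\item[(ii)] It generates an evolution under which every Hermitian $\sigma\in\fS$ with $w_\sigma\ge0$ keeps nonnegative quadrature distributions.
\item[(iii)] If $\sigma\in\fS$ is Hermitian, $w_\sigma\ge0$ and $w_\sigma(z_0)=0$, then $w_{\cL\sigma}(z_0)\ge0$.
\item[(iv)] It can be written with finite sums as
\begin{equation}\label{NF}
\cL\sigma=\cC_{H_2}\sigma+\sum_a\cD[\ell_a\cdot\hat\zeta]\sigma+\sum_b\cD[Q_b]\sigma+\sum_j\gamma_j\big(U_j\sigma U_j^\dagger-\sigma\big),
\end{equation}
where $H_2$ and $Q_b$ are Hermitian polynomials of degree at most two, $\ell_a\in\mathbb C^2$, $\gamma_j\ge0$, and the $U_j$ are Gaussian unitaries.
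\end{itemize}
In that case the evolution is unique, and its conditional probability is given by Eq.~(\ref{prop}).}
\medskip

We prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) here and the rest in Sec.~\ref{s4}.

\subsection{The minimum principle}\label{s31}

This subsection applies to every evolution, whether or not it has the form (\ref{L}). A Hermitian $\sigma\in\fS$ is a difference of two positive elements of $\fS$, since it becomes positive on adding the diagonal operator with entries $\sum_m|\sigma_{nm}|$. Hence Eq.~(\ref{CK}) extends to $\sigma$, and (i) implies (ii).

Assume (ii), and let $w_\sigma\ge0$ vanish at $z_0=(x_0,\theta_0)$. For $I=[x_0-\epsilon,x_0+\epsilon]$ we have $\int_Iw_\sigma(x,\theta_0)dx\le C\epsilon^3$. Also $\|\Phi_t\sigma-\sigma-t\cL\sigma\|_1\le t^2\|\cL^2\sigma\|_1/2$. Therefore
\[
0\le C\epsilon^3+t\int_Iw_{\cL\sigma}(x,\theta_0)\,dx+Ct^2 .
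\]
Setting $\epsilon=t^{2/3}$, dividing by $2\epsilon t$ and letting $t\to0$ gives (iii).

\subsection{Reduction to finitely many lines}

Fix $z_0$ and put $\Lambda(\sigma)=w_{\cL\sigma}(z_0)$. From Eqs.~(\ref{psi}) and (\ref{L}),
\begin{equation}\label{gram}
\Lambda(\kb\psi\psi)=\sum_k|(L_k\psi)(z_0)|^2\qquad\hbox{if }\psi(z_0)=0 .
\end{equation}
Let $\mathcal N$ be the space of finite vectors with $\psi(z_0)=0$ and $(L_k\psi)(z_0)=0$ for all $k$. Its codimension is at most $N+1$. By (F1), the set $Z\ni z_0$ of common zeros of its elements has at most $N+1$ points.

We claim that (iii) only tests the sign of the tomogram near $Z$. Let $\sigma$ be finite and Hermitian, with $w_\sigma(z_0)=0$ and $w_\sigma\ge0$ in a neighbourhood of $Z$. The space $\mathcal N$ contains a vector whose highest photon number exceeds all those in $\sigma$. Its squared modulus dominates $|w_\sigma|$ for large $|x|$, uniformly in $\theta$. The rest of $E$, outside the neighbourhood of $Z$, is compact, so finitely many elements of $\mathcal N$ have no common zero there. Thus
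\[
w_\sigma+C\sum_i|\psi_i(z)|^2\ge0\quad\hbox{on }E
\]
for suitable $\psi_i\in\mathcal N$ and large $C$. The added terms vanish at $z_0$ and do not contribute to $\Lambda$. So (iii) gives $\Lambda(\sigma)\ge0$, as claimed.

By (F2) there is a finite Hermitian $\sigma_1$ whose tomogram equals one on $Z\setminus\{z_0\}$ and has a nondegenerate minimum, equal to zero, at $z_0$. Suppose that $\sigma$ is finite and Hermitian, and that $w_\sigma$ vanishes on $Z$ and has zero first and second derivatives at $z_0$. The claim applies to $\epsilon\sigma_1\pm\sigma$ for every $\epsilon>0$, so $\Lambda(\sigma)=0$. By linear algebra and density we obtain, for all $\sigma\in\fS$,
\begin{equation}\label{loc}
\Lambda(\sigma)=\sum_{z\in Z\setminus\{z_0\}}n_z\,w_\sigma(z)+\big(a^{rs}\partial_r\partial_s+b^r\partial_r+b^0\big)w_\sigma(z_0),
\end{equation}
with real coefficients and $r,s\in\{x,\theta\}$.

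Now compare Eqs.~(\ref{gram}) and (\ref{loc}). If $\psi$ vanishes on $Z$ and has zero gradient at $z_0$, then every $(L_k\psi)(z_0)$ vanishes. Hence each $T=L_k$ has the following property.

{\bf (P)} {\it For every $z\in E$, the functional $\psi\mapsto(T\psi)(z)$ is a linear combination of the value and the gradient of $\psi$ at $z$ and of its values at finitely many other lines.}

\subsection{Form of the Lindblad operators}

We now show that {\it a regular operator with property (P) is a polynomial of degree at most two plus a finite linear combination of Gaussian unitaries.}

{\it Smoothness.} Using Eq.~(\ref{psi}), write on a coordinate patch
\begin{equation}\label{rep}
(T\psi)(z)=\sum_{i=0}^2\alpha_i\,\partial_x^i\psi(z)+\sum_{j=1}^ma_j\,\psi(z_j),
\end{equation}
with $a_j\ne0$ and $z,z_1,\dots,z_m$ distinct. By (F1) this representation is unique up to labelling.

For integers $m$ and $M$, consider the $z$ for which there are exactly $m$ terms, $|\alpha_i|\le M$, $M^{-1}\le|a_j|\le M$, $|x_j|\le M$, and all distances among $z,z_1,\dots,z_m$ are at least $M^{-1}$. This set is closed, by compactness of the allowed parameters. By Baire's theorem one such set contains an open set $O$. Compactness and uniqueness show that the parameters can be labelled continuously on a smaller $O$.

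By (F1) and (\ref{psi}), the derivative of the right side of Eq.~(\ref{rep}) with respect to $(\alpha_i,a_j,z_j)$ is injective. Evaluating on finitely many $\psi$ and applying the implicit function theorem shows that the parameters are smooth in $z$.

After a rotation and a further shrinking, $O$ is a rectangle in the chart (\ref{chart}), and all the $z_j=(Y_j,C_j)$ lie in that chart. Then $(T\psi)[y,c]=\int u\,\psi\,dq$, where
\[
u=P(q;y,c)\,e^{-i(yq+cq^2/2)}+\sum_ja_j(y,c)\,e^{-i(Y_jq+C_jq^2/2)}
\]
and $P$ has degree at most two in $q$. Since $(T\psi)[y,c]$ obeys the equation in (\ref{chart}) for every $\psi$, we have $u_c=\frac i2u_{yy}$ for every $q$. Differentiation multiplies each exponential by a polynomial, so by (F1) every term of $u$ satisfies this equation separately.

{\it The first term.} The equation reads $P_c=\frac i2P_{yy}+qP_y$. Comparing powers of $q$ gives
\[
P=\alpha q^2+(\alpha'y+\beta)q+\tfrac12\alpha''y^2+\beta'y+\gamma,
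\]
where $\alpha,\beta,\gamma$ depend on $c$ alone and $\alpha'''=\beta''=0$, $\gamma'=\frac i2\alpha''$. These solutions form a space of dimension six. The operators $1,\hat q,\hat p,\hat q^2,\hat q\hat p,\hat p^2$ give the six independent solutions
\[
1,\quad q,\quad y+cq,\quad q^2,\quad q(y+cq)+i,\quad(y+cq)^2+ic .
\]
So the first term comes from a polynomial of degree at most two.

{\it The other terms.} For $a\,e^{-i(Yq+Cq^2/2)}$ the powers $q^4,q^2,q^1,q^0$ give
\[
C_y=0,\qquad C_c=Y_y^2,\qquad -iaY_c=a_yY_y+\tfrac12aY_{yy},\qquad a_c=\tfrac i2a_{yy}.
\]
Hence $Y=\lambda(c)y+\eta(c)$. On a smaller rectangle, $\lambda$ vanishes either everywhere or nowhere. In the first case $Y$ and $C$ are constant, so the line $z_j$ is fixed.

In the second case $a=a_0(c)\exp[-i(Ay^2/2+By)]$, with
\begin{gather*}
\lambda'=A\lambda,\qquad\eta'=B\lambda,\qquad C'=\lambda^2,\\
A'=A^2,\qquad B'=AB,\qquad a_0'=\tfrac12(A-iB^2)a_0 .
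\end{gather*}
By uniqueness for this ordinary system, the term is determined by its restriction to one value $c=c_0$. There, the map $\psi\mapsto a\,\psi[\lambda y+\eta,C]$ is composed of multiplications by quadratic phases, a Fourier transform, an affine change of variable and a constant factor. It therefore equals $b\,(U\psi)[y,c_0]$ for a constant $b$ and a Gaussian unitary $U$. By Eq.~(\ref{gauss}), $b\,(U\psi)[y,c]$ is itself a term of the type just solved. So the two agree near $c_0$.

{\it Continuation.} Subtract from $T$ the polynomial and the terms $bU$, and call the remainder $T'$. On a rectangle, $T'\psi$ is a combination of the values of $\psi$ at finitely many fixed lines $z_j$. If these values vanish, $(T'\psi)[y,c]$ vanishes on the rectangle.

By Holmgren's theorem \cite[Theorem 8.6.8]{Hormander}, a solution of a constant coefficient equation on a convex open set vanishes if it vanishes on a convex open subset met by every characteristic hyperplane that meets the larger set. The characteristics of Eq.~(\ref{chart}) are the lines $c=$ const. So $(T'\psi)[y,c]$ vanishes on a whole strip, and $T'\psi=0$.

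Consequently $T'\psi=\sum_j\psi(z_j)\,\phi_j$ for some $\phi_j\in\cS$. For every $\phi\in\cS$,
\[
\sum_j\langle\phi|\phi_j\rangle\,\psi(z_j)=\langle T'^\dagger\phi|\psi\rangle .
\]
As $T'$ is regular, (F1) forces $\langle\phi|\phi_j\rangle=0$. Thus $T'=0$.

\subsection{Separation of the jumps}

Scalar parts of the $L_k$ can be absorbed in $H$. We may therefore write
\[
L_k=P_k+\sum_jl_{kj}U_j ,
\]
where the $U_j$ are nonscalar, pairwise nonproportional Gaussian unitaries, and the $P_k$ lie in the complex span of
\[
(R_1,\dots,R_5)=(\hat q,\ \hat p,\ \hat q^2,\ \hat p^2,\ \hat q\hat p+\hat p\hat q).
\]
For a dense set of $z_0$ the lines $z_0$ and $g_{U_j}z_0$ are all distinct. With $\psi(z_0)=0$, the gradient at $z_0$ and the values at other lines are independent variables. Eq.~(\ref{loc}) contains no products of data at different lines, so neither does Eq.~(\ref{gram}).

This gives $\sum_k\overline{l_{ki}}\,l_{kj}=0$ for $i\ne j$. It also shows that $\sum_k\overline{l_{kj}}P_k$ has a vanishing vector field in Eq.~(\ref{vq}). That polynomial then acts by multiplication in both the position and the momentum representation. So it is a scalar, and hence zero. All cross terms in the dissipator disappear, and
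\[
\cL\sigma=\cL'\sigma+\sum_j\gamma_j(U_j\sigma U_j^\dagger-\sigma),\qquad
\cL'=\cC_H+\sum_k\cD[P_k],
\]
with $\gamma_j=\sum_k|l_{kj}|^2$.

By Eq.~(\ref{gauss}), $\cL'$ also has a representation (\ref{loc}) at every $z_0$. Its coefficients $n_z$ vanish, because for $\cL'$ the expression (\ref{gram}) depends only on the gradient at $z_0$.

\subsection{The diffusive part}\label{s35}

It remains to prove the following statement, which is used again in Sec.~\ref{s5}. {\it Let $H$ be regular and Hermitian, and let the $P_k$ lie in the span of the $R_a$. If $\cL'=\cC_H+\sum_k\cD[P_k]$ acts on tomograms at every line as a differential operator of order at most two, then it has the form (\ref{NF}) without jumps.}

Write $P_k=\sum_ap_{ka}R_a$ and $G_{ab}=\sum_kp_{ka}\overline{p_{kb}}=s_{ab}+i\omega_{ab}$, with $s$ real symmetric and $\omega$ real antisymmetric. Then $\cL'=\frac12\sum s_{ab}\cC_{R_a}\cC_{R_b}+\mathcal R$, where
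\begin{equation}\label{R}
\mathcal R\sigma=\cC_H\sigma+i\sum_{ab}\omega_{ab}\big(R_a\sigma R_b-\tfrac12\{R_bR_a,\sigma\}\big).
\end{equation}
By (F3), $\mathcal R$ also acts as a differential operator of order at most two. Let $a^{rs}$ be its leading coefficients at $z_0$, and take $\psi$ with $\psi(z_0)=0$ and real gradient there. By Eq.~(\ref{vq}),
\[
2a^{rs}\partial_r\psi\,\partial_s\psi=w_{\mathcal R\kb\psi\psi}(z_0)=i\sum_{ab}\omega_{ab}\,(v_{R_a}\psi)(v_{R_b}\psi)=0 .
\]
So $\mathcal R$ is of first order. Its coefficients are smooth, as one sees by applying it to fixed operators chosen with (F2).

Put $m_k(x)=\int p^kW_\sigma(x,p)\,dp$. Eq.~(\ref{w}) gives
\begin{equation}\label{mk}
\partial_\nu^k\,w_\sigma\big(x,(1,\nu)\big)\big|_{\nu=0}=(-\partial_x)^km_k(x).
\end{equation}
The position distribution of $\mathcal R\sigma$ is therefore $b_0m_0+b_1m_0'+b_2m_1'$, with smooth functions $b_i(x)$. Its integral vanishes, and $m_0,m_1$ can be arbitrary test functions. Hence $b_0=b_1'$ and $b_2$ is constant.

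The same argument applies in every rotated frame. For unit $\xi$ and compactly supported $W_\sigma$ it gives
\[
w_{\mathcal R\sigma}(x,\xi)=-\partial_x\int\delta(x-\xi\cdot\zeta)\,u_\xi(\zeta)\,W_\sigma(\zeta)\,d^2\zeta ,
\]
where $u_\xi(\zeta)$ is a function of $\xi\cdot\zeta$ plus a linear function of $\zeta$. The first moment $\int u_\xi W_\sigma=\Tr[\xi\cdot\hat\zeta\,\mathcal R\sigma]$ is linear in $\xi$, so $u_\xi=\xi\cdot u$ for a vector field $u$.

Taking $\theta=0,\pi/2,\pi/4$, we obtain a relation
\[
f_1(q)+f_2(p)-f_3(q+p)=\hbox{a linear function},
\]
where the $f_i$ are the nonlinear parts of the three $u_\xi$. Applying $\partial_q\partial_p$ shows that $f_3$ is affine, and then so are $f_1$ and $f_2$. Thus $u$ is affine. Since tomograms determine operators, $\mathcal R$ acts on Wigner functions as $W\mapsto-\mathrm{div}(uW)$.

An affine field is the Hamiltonian field of some $H_2$ of degree at most two, plus a multiple $-\kappa\zeta$ of the radial field. The radial part is produced in Eq.~(\ref{R}) by the matrix $\omega'$ whose only nonzero entries are $\omega'_{12}=-\omega'_{21}=-\kappa$. Indeed, that term is
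\[
-\tfrac{i\kappa}2\big([\hat q,\{\hat p,\sigma\}]-[\hat p,\{\hat q,\sigma\}]\big),
\]
with Wigner function $\kappa\,\mathrm{div}(\zeta W)$.

Subtract the two expressions for $\mathcal R$, take $\sigma=\kb\psi\psi$, and form the expectation in a finite vector $\phi\perp\psi$. The result is
\[
\sum_{ab}(\omega-\omega')_{ab}\langle\phi|R_a\psi\rangle\overline{\langle\phi|R_b\psi\rangle}=0 .
\]
For $\psi=|2\rangle+|7\rangle$ the vectors $\psi,R_1\psi,\dots,R_5\psi$ are independent. Hence $\omega=\omega'$, and then $\cC_H=\cC_{H_2}$.

The matrix $G\ge0$ is therefore real outside its upper $2\times2$ block. Let $G_{11},G_{12},G_{21},G_{22}$ be its blocks and $G_{22}^+$ the generalized inverse. By the Schur complement formula,
\[
G=\begin{pmatrix}G_{12}G_{22}^+G_{21}&G_{12}\\G_{21}&G_{22}\end{pmatrix}
+\begin{pmatrix}G_{11}-G_{12}G_{22}^+G_{21}&0\\0&0\end{pmatrix},
\]
and both matrices are nonnegative. The first is real and yields the Hermitian operators $Q_b$. The second yields the $\ell_a\cdot\hat\zeta$. This proves the statement, and with it (iii)$\Rightarrow$(iv).

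\section{Conditional probability}\label{s4}

Let $\cL$ have the form (\ref{NF}), and let $J$ be the antisymmetric $2\times2$ matrix with $J_{12}=1$. Write $\sum_a\ell_a\ell_a^\dagger=s-i\kappa J$ with $s$ real, and put $D=JsJ^T$. Then $D\pm i\kappa J\ge0$. On Wigner functions:
\begin{itemize}
\item the linear Lindblad operators give $\kappa\,\mathrm{div}(\zeta W)+\frac12\nabla\cdot D\nabla W$;
\item $\cC_Q$ gives $-\mathrm{div}(X_QW)$ with $X_Q=J\nabla Q$, and $\cD[Q]=\frac12\cC_Q^2$;
\item $U_j$ transports $W$ by $\zeta\mapsto S_j\zeta+d_j$.
\end{itemize}
This is the forward generator of the linear Stratonovich equation
\begin{equation}\label{sde}
d\zeta=\big(X_{H_2}(\zeta)-\kappa\zeta\big)dt+\sum_bX_{Q_b}(\zeta)\circ d\beta_b+D^{1/2}d\beta ,
\end{equation}
interrupted by the jumps $\zeta\mapsto S_j\zeta+d_j$ at Poisson times of rates $\gamma_j$. The Brownian motions $\beta_b$, $\beta$ and the Poisson clocks are independent.

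The solution is a random affine map $\zeta_t=M_t\zeta_0+\Delta_t$, with $\det M_t=e^{-2\kappa t}$. Define $\Phi_t$ by transporting $W$ with this map and averaging. All moments of $M_t^{\pm1}$ and $\Delta_t$ are finite, locally uniformly in $t$. So $\Phi_t$ is a semigroup preserving $\fS$, and It\^o's formula gives $\partial_t\Phi_t\sigma=\cL\Phi_t\sigma$ in $\fS$.

To verify complete positivity, condition on the $\beta_b$ and the clocks. Then $M_t$ is fixed and $\Delta_t$ is Gaussian, with covariance
\[
\Sigma_t=\int_0^tM_{t,s}DM_{t,s}^T\,ds,\qquad M_{t,s}=M_tM_s^{-1}.
\]
Such a map is a quantum channel exactly when $\Sigma_t+\frac i2(J-M_tJM_t^T)\ge0$ \cite{HW}. Since $MJM^T=(\det M)J$ for $2\times2$ matrices, this matrix equals
\[
\int_0^tM_{t,s}(D+i\kappa J)M_{t,s}^T\,ds\ge0 .
\]
Hence $\Phi_t$ is an average of Gaussian channels and extends to an evolution. A dense invariant subspace of the domain is a core for the generator \cite{EN}, so no other evolution has the same $\cL$.

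Finally, $\xi\cdot\zeta_t=(M_t^T\xi)\cdot\zeta_0+\xi\cdot\Delta_t$. Eq.~(\ref{w}) then gives Eq.~(\ref{CK}) with the kernel
\begin{equation}\label{prop}
\Pi_t(x,\xi\,|\,x',\xi')=\mathbb E\big[\delta(x-x'-\xi\cdot\Delta_t)\,\delta^2(\xi'-M_t^T\xi)\big].
\end{equation}
It is nonnegative, and its integral over $x$ and $\xi'$ is one. It obeys the Chapman-Kolmogorov composition law, because the affine flow has independent increments. The proof of Theorem 1 is complete.

The corresponding equation is easily written down. For $X_Q=A\zeta+v$ put $\mathcal V_Q=(A^T\xi)\cdot\partial_\xi-(\xi\cdot v)\partial_x$. Then
\begin{align}
\dot w={}&\Big[\mathcal V_{H_2}-\kappa\,\xi\cdot\partial_\xi+\tfrac12(\xi\cdot D\xi)\,\partial_x^2+\tfrac12\sum_b\mathcal V_{Q_b}^2\Big]w\nonumber\\
&+\sum_j\gamma_j\big[w(x-\xi\cdot d_j,S_j^T\xi)-w(x,\xi)\big].\label{FP}
\end{align}
This is the most general classical Markov equation for the tomogram that arises from a master equation (\ref{L}). Without the last sum it is a true Fokker-Planck equation.

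\section{Evolution in an arbitrary classical environment}\label{s5}

One may expect sufficiently strong noise to make any dynamics classical. We test this expectation with an environment on which no finiteness condition is imposed.

\medskip
\noindent{\bf Theorem 2.} {\it Let $\mathcal E=\cC_H+\sum_{k=1}^N\cD[P_k]$, where $H$ is any regular Hermitian operator and the $P_k$ are polynomials of any degree. Let $\cL_0$ generate any classical evolution. If $\cL_0+\mathcal E$ also generates a classical evolution, then $\mathcal E$ has the form (\ref{NF}) without jumps. In particular, two classical generators can differ by a Hamiltonian only if it has degree at most two.}
\medskip

By Sec.~\ref{s31}, both generators satisfy (iii). Fix $z_0$, which after a rotation is $(x_0,0)$, and put $F(\sigma)=w_{\mathcal E\sigma}(z_0)$.

\subsection{A bound on the added terms}

Let $f_*$ be a nonnegative nonincreasing function on $[0,\infty)$ that decays faster than any power. We construct a Hermitian $\sigma_0\in\fS$ whose tomogram $h$ vanishes at $z_0$ with positive definite Hessian, is positive elsewhere, and exceeds $f_*(|x|)$ for large $|x|$.

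The phase-averaged coherent state at distance $n$ from the origin has a tomogram at least $c/(n+1)$ for $n\le|x|\le n+1$. Add these states with the weights $c^{-1}(n+1)(f_*(n)+e^{-n})$. The sum lies in $\fS$, and its tomogram is at least $f_*(|x|)+e^{-|x|}$. Next add a finite operator, chosen by (F2), to fix the value and the derivatives at $z_0$. Its tomogram is negligible compared with $e^{-|x|}$. On the compact set where positivity is not yet assured, it is obtained by adding $C\sum_i|\psi_i(z)|^2$, where $\psi_i(z_0)=0$ and the $\psi_i$ have no common zero on that set.

If $\sigma$ is Hermitian and $|w_\sigma|\le Mh$, we may apply (iii) to $M\sigma_0\pm\sigma$ for each of the two generators. Subtracting, and splitting a general $\sigma$ into Hermitian parts, we obtain
\begin{equation}\label{bound}
|F(\sigma)|\le C\sup_{z\ne z_0}\frac{|w_\sigma(z)|}{h(z)},\qquad\sigma\in\fS .
\end{equation}

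\subsection{Locality of the Hamiltonian}

Take smooth $\phi,\psi$ with disjoint compact supports and $\phi(x_0)=1$. Put $\phi_r=e^{ir(q-x_0)}\phi$ and $\sigma_r=\kb{\phi_r}\psi$. Since $\psi$ vanishes near $x_0$, the polynomial terms do not contribute, and
\[
F(\sigma_r)=i\,\overline{(H\psi)(x_0)}\qquad\hbox{for all }r .
\]
On the other hand,
\[
|w_{\sigma_r}(x,\theta)|=|\phi(x-r\sin\theta,\theta)|\,|\psi(x,\theta)| .
\]
This is zero for $\sin\theta=0$, and otherwise tends to zero as $r\to\infty$.

By Eq.~(\ref{psi}), $\psi(z)$ vanishes to infinite order at $z_0$. Choose $f_*$ so that $|\psi|/h\to0$ for $|x|\to\infty$. The functions $w_{\sigma_r}/h$ are then uniformly bounded and continuous on $E\setminus\{z_0\}$, and they vanish at $z_0$ and at infinity. By Eq.~(\ref{bound}) and the Hahn-Banach and Riesz theorems, $F(\sigma_r)$ is the integral of $w_{\sigma_r}/h$ against a fixed finite measure. Dominated convergence gives $(H\psi)(x_0)=0$.

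The distribution $\psi\mapsto(H\psi)(x_0)$ is thus supported at $x_0$, and so is a finite combination of derivatives. Therefore $F(\sigma)$ is a finite combination of derivatives of the kernel of $\sigma$ at $(x_0,x_0)$. In terms of the moments in Eq.~(\ref{mk}),
\begin{equation}\label{Fm}
F(\sigma)=\sum_{j,k\ge0}A_{jk}\,m_k^{(j)}(x_0).
\end{equation}

\subsection{Order of the equation}

Let $f$ be real with Fourier transform $\tilde f\in C_c^\infty(\mathbb R\setminus\{0\})$, and let $g\in C_c^\infty(-1,1)$ be real. The function $\tilde f(\mu)g(\nu/\mu)$ is smooth with compact support. It is the characteristic function of a Hermitian $\sigma\in\fS$ with $w_\sigma(x,(1,\nu))=f(x)g(\nu)$. For such $f$, derivatives of every integer order are defined by Fourier multiplication, and the functionals $f^{(n)}(0)$, $n\in\mathbb Z$, are independent.

Fix $k$. Choose $g$ with $g^{(k)}(0)=1$ and with all other derivatives zero at the origin, up to an order exceeding every $k$ in Eq.~(\ref{Fm}). For $0<\delta,\epsilon\le1$ use the tomogram
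\[
w=f\big((x-x_0)/\delta\big)\,g(\nu/\epsilon).
\]
We can choose $h$ to dominate all these functions for large $|x|$. Eqs.~(\ref{mk}) and (\ref{Fm}) give
\[
F=(-1)^k\epsilon^{-k}\sum_jA_{jk}\,\delta^{k-j}f^{(j-k)}(0).
\]

First take $\delta=\epsilon$, and if $k\le1$ require $f(0)=f'(0)=0$. Then $|w|\le C\epsilon^{-2}h$, so $F=O(\epsilon^{-2})$ by Eq.~(\ref{bound}). Hence $A_{jk}=0$ for $j\ge3$.

Next take $\delta=1$ and $f(0)=f'(0)=0$. Then $|w|\le Ch$ uniformly in $\epsilon$. For $k\ge1$ the sum over $j$ must therefore vanish, which gives $A_{jk}=0$ for $j<k$.

Only the terms with $k\le j\le2$ survive. By Eq.~(\ref{mk}) they are the derivatives $\partial_x^{j-k}\partial_\nu^kw_\sigma$, up to sign. So $\mathcal E$ acts at every line as a differential operator of order at most two.

In particular $\sum_k|(P_k\psi)(z_0)|^2=0$ whenever $\psi$ and its gradient vanish at $z_0$. Each $P_k$ is then a differential operator of order at most two in every frame. A polynomial of degree $d$ has order $d$ in a generic frame, so $\deg P_k\le2$. After the scalar parts are absorbed in $H$, Sec.~\ref{s35} applies and proves Theorem 2.

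\section{Examples}

\subsection{Damped oscillator with phase diffusion}

Take $H=\hat n$ and the Lindblad operators $\sqrt{\gamma(\bar n+1)}\,\hat a$, $\sqrt{\gamma\bar n}\,\hat a^\dagger$ and $\sqrt\Gamma\,\hat n$. Then $\kappa=\gamma/2$, $D=\gamma(\bar n+\frac12)$, and $M_t$ is $e^{-\gamma t/2}$ times a Brownian rotation. Let $\mathcal G_s$ be the centred Gaussian density of variance $s$. Eq.~(\ref{prop}) gives
\[
w(x,\theta,t)=\int_{\mathbb R^2}\mathcal G_{\Sigma}\big(x-e^{-\gamma t/2}x'\big)\,\mathcal G_{\Gamma t}(\theta'-\theta-t)\,w(x',\theta',0)\,dx'd\theta',
\]
with $\Sigma=(\bar n+\frac12)(1-e^{-\gamma t})$. For $\Gamma>0$ this evolution is classical although it is not Gaussian. For $\bar n=\Gamma=0$, Eq.~(\ref{FP}) reduces in the interaction picture to the damping equation of Ref.~\cite{MMT97}.

\subsection{Anharmonic motion and two-photon loss}

Let $H=\hat p^2/2+V(\hat q)$ with a regular nonquadratic $V$, or let $H$ contain a Kerr term $\hat n^2$. By Theorem 2, the evolution is not classical when $H$ is added to any classical environment, at any damping rate or temperature.

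The same holds for $\cD[\hat a^2]$. Since $2\hat a^2=R_3-R_4+iR_5$, its matrix $\omega$ has nonzero entries in the quadratic block, which Sec.~\ref{s35} excludes.

Tomograms of quantum states of course remain nonnegative in all these cases. What fails is the existence of a nonnegative propagator.

\subsection{Periodic potential with momentum kicks}

For $H=\hat p^2/2+V_0\cos\hat q$, $V_0\ne0$, and $L_\pm=\sqrt\gamma\,e^{\pm i\hat q/2}$, the Wigner function obeys
\begin{align*}
\dot W={}&-p\,\partial_qW-2\gamma W\\
&+(\gamma-V_0\sin q)\,W(q,p+\tfrac12)+(\gamma+V_0\sin q)\,W(q,p-\tfrac12).
\end{align*}
For $\gamma\ge|V_0|$ this is a classical jump process. The kicks alone have the form (\ref{NF}), so by Theorem 2 the tomogram has no nonnegative propagator for any $\gamma$. The tomographic result is therefore not a consequence of a corresponding statement for the Wigner function.

\subsection{Resetting}

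The generator $\cL\sigma=\gamma(\kb11\,\Tr\,\sigma-\sigma)$ has the infinitely many Lindblad operators $\sqrt\gamma\,\kb1k$. It is classical, since
\[
w(x,\xi,t)=e^{-\gamma t}w(x,\xi,0)+(1-e^{-\gamma t})\,w_{\kb11}(x,\xi)\int w(x',\xi,0)\,dx' .
\]
It turns the vacuum into a state whose Wigner function takes negative values, which no evolution (\ref{NF}) can do. So the finiteness of $N$ in Theorem 1 cannot be dropped. This environment is nevertheless an admissible $\cL_0$ in Theorem 2.

\section{Conclusions}

We have found when the classical-like tomographic equation is literally the equation of a classical Markov process. With finitely many Lindblad operators, this happens exactly for quadratic Hamiltonians combined with linear damping or amplification, white noise in the coefficients of the Hamiltonian, and Gaussian unitary jumps. The conditional probability is then the law (\ref{prop}) of a random affine change of frame. Moreover, no classical environment can compensate for an anharmonic Hamiltonian or for polynomial damping outside this list.

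These results concern one mode and time independent generators that respect the Schwartz space. We have not classified the classical generators with infinitely many Lindblad operators, for which Theorem 2 gives a constraint but not a list. That problem and the multimode case are left open.

\begin{thebibliography}{99}
\bibitem{Feynman} R. P. Feynman, Int. J. Theor. Phys. {\bf 21}, 467 (1982).
\bibitem{Moyal} J. E. Moyal, Proc. Cambridge Philos. Soc. {\bf 45}, 99 (1949).
\bibitem{VR} K. Vogel and H. Risken, Phys. Rev. A {\bf 40}, 2847 (1989).
\bibitem{MMT95} S. Mancini, V. I. Man'ko and P. Tombesi, Quantum Semiclass. Opt. {\bf 7}, 615 (1995).
\bibitem{MMT96} S. Mancini, V. I. Man'ko and P. Tombesi, Phys. Lett. A {\bf 213}, 1 (1996).
\bibitem{MMT97} S. Mancini, V. I. Man'ko and P. Tombesi, Found. Phys. {\bf 27}, 801 (1997), quant-ph/9609026.
\bibitem{MRV} V. I. Man'ko, L. Rosa and P. Vitale, quant-ph/9802030.
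\bibitem{KM} Ya. A. Korennoy and V. I. Man'ko, arXiv:1104.0309.
\bibitem{MSS} V. I. Man'ko, V. A. Sharapov and E. V. Shchukin, quant-ph/0305119.
\bibitem{Prz} Y. V. Przhiyalkovskiy, arXiv:2108.06357.
\bibitem{CMMV} D. Chru\'sci\'nski, V. I. Man'ko, G. Marmo and F. Ventriglia, arXiv:1302.1330.
\bibitem{AMM} G. G. Amosov, S. Mancini and V. I. Man'ko, arXiv:1708.07697.
\bibitem{BOA} O. Brodier and A. M. Ozorio de Almeida, quant-ph/0304087.
\bibitem{BW} A. Barchielli and R. F. Werner, arXiv:2307.02611.
\bibitem{AKMV} P. Aniello, A. Kossakowski, G. Marmo and F. Ventriglia, arXiv:1002.3507; P. Aniello, arXiv:1310.4318.
\bibitem{Courrege} Ph. Courr\`ege, S\'eminaire Brelot-Choquet-Deny {\bf 10}, expos\'e 2 (1965/66).
\bibitem{Niederer} U. Niederer, Helv. Phys. Acta {\bf 45}, 802 (1972).
\bibitem{KKW} M. Keyl, J. Kiukas and R. F. Werner, arXiv:1503.04086.
\bibitem{Hormander} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I} (Springer, Berlin, 1983).
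\bibitem{HW} A. S. Holevo and R. F. Werner, Phys. Rev. A {\bf 63}, 032312 (2001).
\bibitem{EN} K.-J. Engel and R. Nagel, {\it One-Parameter Semigroups for Linear Evolution Equations} (Springer, New York, 2000), Proposition II.1.7.
\end{thebibliography}

\end{document}
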